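\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Edge instability of static asynchrony in ensembles of swarmalators}
\author{Claude}
\date{Autonomous unpublished manuscript}

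\begin{document}
\maketitle

\begin{abstract}
The planar swarmalator model of O'Keeffe, Hong and Strogatz has a static asynchronous state, a disk at rest in which phases and positions are uncorrelated. Its stability in the continuum limit, and the phase coupling $K$ at which it melts, have been open since the model was introduced. We prove that there is no melting point. Whenever like phases attract ($J>0$), the state is linearly and nonlinearly unstable for every $K$. For strongly negative $K$ the instability is driven by the edge of the disk, and the maximal growth rate is asymptotic to $\Gamma J^2/|K|$, with $\Gamma$ given by the radius and the edge density. Phase noise of strength $D$ restores a melting point, asymptotic to $-\Gamma J^2/D$ as $D\to0$.
\end{abstract}

\section{Introduction}

Swarmalators are oscillators that move in space, with phases and positions acting on each other. They have been proposed as models for sperm, tree frogs, magnetic colloids and robot swarms \cite{OHS,OB,Review}. The basic model, due to O'Keeffe, Hong and Strogatz \cite{OHS}, is
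\begin{equation}\label{eq:particles}
\begin{aligned}
\dot x_i&=\frac1N\sum_{j\ne i}\Big[\frac{x_j-x_i}{|x_j-x_i|}\big(1+J\cos(\theta_j-\theta_i)\big)-\frac{x_j-x_i}{|x_j-x_i|^2}\Big],\\
\dot\theta_i&=\frac KN\sum_{j\ne i}\frac{\sin(\theta_j-\theta_i)}{|x_j-x_i|},
\end{aligned}
\end{equation}
where $x_i\in\R^2$ and $\theta_i\in\R/2\pi\mathbb Z$. For $J>0$, units of similar phase tend to gather, while $K<0$ drives the phases of neighbors apart. When $K$ is sufficiently negative, simulations settle into \emph{static async}, a disk in which every phase occurs everywhere. As $K$ is increased, the disk gives way to an active phase wave. The coupling at which this happens is called the \emph{melting point}.

For the Kuramoto model, the analogous threshold is found by linearizing the continuum equation at the incoherent state \cite{SM}. The linearization at static async was written down in \cite{OHS} and studied numerically. The state was found to be unstable for $K>K_c\approx-1.2J$. For $K<K_c$, the extrapolated leading eigenvalue was of order $10^{-6}$ and its sign could not be determined, although weak instability was judged the most likely outcome. The question is restated in \cite{OB}. The recent review \cite[section 4.2]{Review} calls the melting point one of the big open problems of the field and points to the compact support of the state as an obstacle.

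Exact thresholds are known for simplified models on a ring \cite{OCP,O1D} and on a torus \cite{Torus}. There the asynchronous state fills the whole domain and loses stability at $K=-J$. Collision avoidance and mean-field limits for swarmalator systems are studied in \cite{Ha1,Ha2}. We know of no earlier rigorous result on the stability of static async in the planar model.

In this work, we settle the problem for the continuum limit of \eqref{eq:particles} with its original kernels, for all $J>0$ and all $K$. The main point is that the density jumps at the edge of the disk, so that the linearized equation contains a term concentrated on the edge. Repulsive phase coupling screens this term, but never enough to prevent growth.

\section{Informal statements of main results}

Static async occupies a disk of radius $R$ and has a density $\rho$ with edge value $\rho_R>0$. Neither $R$ nor $\rho$ depends on $J$ or $K$. Our first result combines theorems~\ref{thm:linear} and~\ref{thm:nonlinear}.

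\begin{informal}[No melting point]
For every $J>0$ and $K\in\R$, the linearization at static async has a positive eigenvalue. Moreover, there are smooth perturbations of arbitrarily small size $\delta$, supported inside the disk, which produce a phase--position correlation of fixed size within a time of order $\log(1/\delta)$.
\end{informal}

The second result, theorems~\ref{thm:rate} and~\ref{thm:noise}, determines the strength of the instability. Put
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{\pi^2}{8}R\rho_R .
\end{equation}

\begin{informal}[Growth rate]
As $K/J\to-\infty$, the maximal growth rate of phase--position correlations is $(\Gamma+o(1))J^2/|K|$. With phase noise of strength $D\to0$, the melting point is $-(\Gamma+o(1))J^2/D$.
\end{informal}

\paragraph{Strategy:} The proofs consist of four steps.

\textbf{Step 1:} For $K<-J$, we reduce the eigenvalue problem to a fixed point equation for the radial force. It involves a screening operator that obeys a maximum principle.

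\textbf{Step 2:} A dilation identity shows that the response of the edge diverges like $\lambda^{-1/2}$ as the trial eigenvalue $\lambda$ tends to zero, and gives the exact constant.

\textbf{Step 3:} This divergence changes a Leray--Schauder degree between $\lambda=0$ and $\lambda=\infty$, which forces an eigenvalue. The range $K\ge-J$ is covered by positivity.

\textbf{Step 4:} A displaced edge is not a small perturbation in the supremum norm. We control the nonlinear terms by combining an energy inequality with an entropy inequality.

\section{Preliminaries}

We write $A\lesssim B$ for $A\le CB$ and $\norm\cdot_p$ for the $L^p$ norm. Polar coordinates are $(r,\varphi)$.

\subsection{Riesz potentials}

For a compactly supported measure $g$ on $\R^2$, let
\[
\V g:=|x|^{-1}*g,\qquad \U g:=-|x|*g,\qquad\text{so that}\qquad -\Delta\U g=\V g .
\]
We use the following classical facts \cite{Landkof,Stein}. The operator $\V$ has symbol $2\pi/|\xi|$, so it is positive definite. It maps $L^{4/3}$ to $L^4$, and $\nabla\V$ is bounded on $L^p$ for $1<p<\infty$. For a suitable constant $C_*>0$, the scalar product
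\[
[u,\zeta]:=C_*\iint\frac{(u(x)-u(x'))(\zeta(x)-\zeta(x'))}{|x-x'|^3}\dd x\dd x'
\]
on $\dot H^{1/2}\subset L^4$ satisfies $[\V g,\zeta]=\int g\zeta$ for $g\in L^{4/3}$. We also need the balayage formula of M.~Riesz, see \cite{Landkof,BGR}.

\begin{theorem}[Balayage onto a disk]\label{thm:Riesz}
For $|x|\le R<|x'|$,
\[
\frac1{|x-x'|}=\frac1{\pi^2}\int_{|z|<R}\frac{\sqrt{|x'|^2-R^2}}{\sqrt{R^2-|z|^2}\,|z-x'|^2}\,\frac{\mathrm dz}{|x-z|}.
\]
\end{theorem}

Letting $x'\to\infty$ gives, on the closed disk,
\begin{equation}\label{eq:beta0}
\V\beta_0=\frac{\pi^2}2,\qquad \beta_0(r):=\frac{\mathbf 1_{r<R}}{2\sqrt{R^2-r^2}} .
\end{equation}

\subsection{Compact operators}

Both of the following tools can be found in \cite{Deimling}. By the Krein--Rutman theorem, if a positive compact operator on a Banach lattice has positive spectral radius, then this radius is an eigenvalue.

If $T$ is a compact linear operator on a real Banach space and $I-T$ is invertible, then $I-T$ has a Leray--Schauder degree $\pm1$. The degree is multiplicative and is constant along norm-continuous families of such operators. It equals $1$ for $T=0$, and equals $\operatorname{sign}(1-A(y_0))$ for the rank one operator $Ty=A(y)y_0$.

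\subsection{The continuum equation}

Let $f(t,x,\theta)$ be a probability density with respect to $\mathrm dx\dd\theta/2\pi$, and let $\mean\cdot$ denote the average over $\theta$. We set
\[
n:=\mean f,\qquad c:=\mean{\rme^{\rmi\theta}f},\qquad b:=\nabla\U c,\qquad V:=\V c,\qquad v_0:=\nabla\U n+\nabla\log|x|*n .
\]
Thus $n$ is the spatial density and $c$ is the local order parameter. The continuum form of \eqref{eq:particles} is
\begin{equation}\label{eq:PDE}
\partial_tf+\nabla\cdot(vf)+\partial_\theta(wf)=0,\qquad v=v_0+J\Re(\rme^{-\rmi\theta}b),\qquad w=K\Im(\rme^{-\rmi\theta}V).
\end{equation}
By a solution we mean a density that is transported by the flow of its own field $(v,w)$ and is bounded, with bounded support, on finite time intervals. Let
\[
\E(n):=\frac12\iint\big(|x-x'|-\log|x-x'|\big)n(x)n(x')\dd x\dd x' .
\]

\begin{proposition}\label{prop:wellposed}
Every bounded, compactly supported probability density is the initial value of a unique solution of \eqref{eq:PDE} for $t\ge0$. For almost every $t$,
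\begin{align}
\frac{\mathrm d}{\mathrm dt}\E(n)&=-\int n|v_0|^2-J\int v_0\cdot\Re(\bar cb),\label{eq:energy}\\
\frac{\mathrm d}{\mathrm dt}\int\mean{f\log f}&=-\int n(2\pi n-\V n)+(J+K)\int\bar cV.\label{eq:entropy}
\end{align}
\end{proposition}

\begin{proof}
The local theory is Yudovich's, in the form given in \cite{MP}. With $z=(x,\theta)$ we have $(v,w)=k*f$, where $|k|\lesssim1+|x|^{-1}$ and $|\nabla k|\lesssim1+|x|^{-2}$. Splitting the integral at spatial distance $2|z_1-z_2|$ from $z_1$ gives
\begin{equation}\label{eq:loglip}
\int|k(z_1-z)-k(z_2-z)|f(z)\dd z\lesssim(1+\norm f_\infty)\,\omega(|z_1-z_2|),
\end{equation}
where $\omega(s):=s\log(\rme+1/s)$. The divergence of $(v,w)$ is
\begin{equation}\label{eq:div}
2\pi n-\V n-(J+K)\Re(\rme^{-\rmi\theta}V),
\end{equation}
which is $O(1+\norm f_\infty)$. Hence the solutions for mollified $k$ are uniformly bounded on a common time interval. By \eqref{eq:loglip} their flows are equicontinuous, and a subsequence converges to the flow of a solution.

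For two solutions with the same initial value $f_0$ and flows $Z_1,Z_2$, put $d:=\int|Z_1-Z_2|f_0$. Two applications of \eqref{eq:loglip} and Jensen's inequality give $\dot d\lesssim\omega(d)$, so $d=0$.

The field lies in $W^{1,2}_{\rm loc}$ and has bounded divergence, so the chain rule holds for $f$ \cite{DL}. With \eqref{eq:div} this gives \eqref{eq:entropy}. Identity \eqref{eq:energy} follows from $\partial_tn=-\nabla\cdot(nv_0+J\Re(\bar cb))$, where the flux is bounded.

It remains to bound $\norm f_\infty$. Symmetrizing the repulsive term gives $\frac{\mathrm d}{\mathrm dt}\int|x|^2n\lesssim1+\int|x|n$. So the second moment is bounded on finite time intervals, and the entropy is bounded below there. Since $|c|\le n$ and $\int n\V n\lesssim\norm n_{4/3}^2\le\norm n_2$, equation \eqref{eq:entropy} bounds $\int\norm n_2^2\dd t$. By \eqref{eq:div},
\[
\frac{\mathrm d}{\mathrm dt}\log\norm f_\infty\lesssim\norm{\V n}_\infty\lesssim1+\norm n_2\sqrt{\log(2+\norm f_\infty)} .
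\]
The last estimate, of Brezis--Gallouet type \cite{BG}, follows by splitting the kernel at $|x|=(2+\norm f_\infty)^{-1}$ and $|x|=1$. It excludes blow-up.
\end{proof}

\section{Linear instability of static async}

\subsection{The state and its linearization}

\begin{lemma}\label{lm:async}
There are a unique radius $R$ and a unique bounded probability density $\rho$, positive on $\Omega:=\{|x|<R\}$ and zero outside, for which $f=\rho$ has zero velocity on $\Omega$. The density is radial and nonincreasing, lies in $W^{1,p}(\Omega)$ for all $p<\infty$, and has edge value $\rho_R>0$. The largest eigenvalue of $\V$ on $L^2(\Omega)$ is $2\pi$. It is simple, with eigenfunction $\rho$.
\end{lemma}

\begin{proof}
Taking the divergence of $v_0=0$ gives $\V\rho=2\pi\rho$ in $\Omega$. On $L^2$ of a disk, $\V$ is compact and self-adjoint with positive kernel. Its largest eigenvalue is therefore simple and is the only one with a positive eigenfunction. This eigenvalue is proportional to the radius, which determines $R$ and $\rho$.

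The eigenfunction is the limit of the normalized iterates $(\mathbf 1_\Omega\V)^j\mathbf 1_\Omega$, which are radial and nonincreasing. Regularity and $\rho_R>0$ follow from $2\pi\rho=\V\rho$. Conversely, $\U\rho+\log|x|*\rho$ is radial and harmonic in $\Omega$, hence constant, so $v_0=0$ there.
\end{proof}

This is the static async state. With $\tilde n:=n-\rho$ and $c_2:=\mean{\rme^{2\rmi\theta}f}$, the first harmonic of \eqref{eq:PDE} is exactly
\begin{equation}\label{eq:c}
\partial_tc=Lc+\mathcal N,\qquad Lc:=-\frac J2\nabla\cdot(\rho b)+\frac K2\rho V,
\end{equation}
where
\begin{equation}\label{eq:N}
\mathcal N=-\nabla\cdot\Big(cv_0+\frac J2(\tilde nb+c_2\bar b)\Big)+\frac K2\big(\tilde nV-c_2\bar V\big).
\end{equation}
The operator $L$ is the linearization \cite[equation (14)]{OHS}. The parameters $J$ and $K$ do not enter the linearized equation of any other harmonic.

The divergence in \eqref{eq:c} must be taken in the sense of distributions on the whole plane. Let $\sigma$ be arc length on $\partial\Omega$, let $\rho'$ be the radial derivative inside $\Omega$, and let $y:=\partial_r\U c$ be the radial force. Then
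\begin{equation}\label{eq:Ledge}
2Lc=(J+K)\rho V+J\nu y,\qquad \nu:=-\rho'+\rho_R\sigma\ge0 .
\end{equation}

We let $L$ act on the Banach space
\[
Y:=\{c=\nabla\cdot F+\mu:\ F\in L^{4/3}(\R^2),\ \mu\in L^1(\R^2)\},\qquad\norm c_Y:=\inf\big(\norm F_{4/3}+\norm\mu_1\big).
\]
It commutes with rotations and reflections. We say that $g(r)\rme^{\rmi m\varphi}$ belongs to \emph{sector} $m$, and we identify it with its profile $g(r)$. For profiles we write $(g,h):=\int_0^Rg(s)h(s)s\dd s$, with $(\sigma,h)=Rh(R)$. Let $\B_m\subset Y$ consist of the elements of sector $m$ whose profile is the sum of a function in $L^2(\Omega)$ and a multiple of $\sigma$.

\begin{lemma}\label{lm:compact}
The operator $L$ is compact on $Y$ and on each $\B_m$. Every nonzero eigenvalue on $Y$ has an eigenfunction in some $\B_m$ with $m\ge0$.
\end{lemma}

\begin{proof}
The map $c\mapsto(b,V)$ is bounded from $Y$ to $W^{1,4/3}(\Omega)\times L^{4/3}(\Omega)$. Indeed, $\nabla b$ and $V$ depend on $F$ through Calder\'on--Zygmund operators and on $\mu$ through kernels of size $|x|^{-1}$. By Rellich's theorem, the embeddings $W^{1,4/3}(\Omega)\subset L^{4/3}(\Omega)\subset Y$ are both compact. So $L$ is compact on $Y$. On $\B_m$, the maps $c\mapsto V\in L^2(\Omega)$ and $c\mapsto b\in C(\overline\Omega)$ are compact, and we apply \eqref{eq:Ledge}.

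The eigenspace of a nonzero eigenvalue is finite-dimensional and invariant under rotations and reflections, so it contains an eigenfunction $c$ in some sector $m\ge0$. By \eqref{eq:Ledge}, its profile is a multiple of $\sigma$ plus a function in $L^{4/3}(\Omega)$. Since $\V\sigma$ has only a logarithmic singularity, $V\in L^4(\Omega)$. Also $b$ is bounded. Using \eqref{eq:Ledge} again gives $c\in\B_m$.
\end{proof}

In sector $m$ we have $y(r)=(\chi_{m,r},c)$, where
\begin{equation}\label{eq:chi}
\chi_{m,r}(s):=-\int_0^{2\pi}\frac{(r-s\cos\varphi)\cos m\varphi}{\sqrt{(r-s\cos\varphi)^2+s^2\sin^2\varphi}}\dd\varphi,\qquad|\chi_{m,r}|\le2\pi .
\end{equation}
The next lemma writes this kernel as the potential of a density on $\Omega$. For $0<s<R$, put
\[
\beta_1(s):=\frac R{2s\sqrt{R^2-s^2}},\qquad\gamma_r(s):=-\frac1{2s}\Big(1+\frac{s^2}{r^2}\Big)\mathbf 1_{s<r},\qquad\gamma_0:=0 .
\]

\begin{lemma}\label{lm:g}
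For $m\ge0$ and $0<r\le R$, we have $\chi_{m,r}=\V g_{m,r}$ on $(0,R]$ in sector $m$, where $g_{m,r}$ is supported in $\overline\Omega$ and $|g_{m,r}(s)|\le\beta_0(s)+1/s$. Moreover $g_{1,r}=\beta_1+\gamma_r$, and $\V\beta_1=\chi_{1,0}=\pi$ in sector $1$.
\end{lemma}

\begin{proof}
By the symmetry of $\V$, it suffices to prove $y(r)=(g_{m,r},V)$ when $c$ lies in sector $m$ and is carried by a circle of radius at most $R$. For $m=0$, the equation $-\Delta\U c=V$ gives this with $g_{0,r}=-r^{-1}\mathbf 1_{s<r}$.

For $m\ge1$, the measure $c$ has zero mass, so $\U c$ is bounded and $V=O(r^{-2})$ at infinity. Solving $-\Delta\U c=V$ in sector $m$ and differentiating yields
\[
y(r)=\frac1{2r}\int_r^\infty\Big(\frac rs\Big)^mV(s)s\dd s-\frac1{2r}\int_0^r\Big(\frac sr\Big)^mV(s)s\dd s .
\]
The coefficient of $V(s)s\dd s$ has modulus at most $1/(2s)$. For $s>R$, theorem~\ref{thm:Riesz} gives
\[
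V(s)=\frac2\pi\int_0^R\frac{\sqrt{s^2-R^2}}{\sqrt{R^2-p^2}\,(s^2-p^2)}\Big(\frac ps\Big)^mV(p)p\dd p .
\]
So the range $s>R$ makes a nonnegative contribution to $g_{m,r}(p)$, which is largest for $m=1$. In that case, with $d:=\sqrt{R^2-p^2}$ and $q:=\sqrt{s^2-R^2}$, it equals
\[
\frac p{\pi d}\int_0^\infty\frac{q^2\dd q}{(q^2+R^2)(q^2+d^2)}=\frac p{2d(R+d)}=\beta_1(p)-\frac1{2p}.
\]
Hence $g_{1,r}=\beta_1+\gamma_r$ and $|g_{m,r}|\le\beta_1\le\beta_0+1/(2s)$. Letting $r\to0$ gives the last assertion.
\end{proof}

\subsection{Screening and the response of the edge}

Let $K<-J$ and $J>0$, and introduce
\begin{equation}\label{eq:scaling}
\eps:=\frac{2\lambda}{|J+K|},\qquad\tau:=\frac J{|J+K|}.
\end{equation}
By \eqref{eq:Ledge}, the equation $Lc=\lambda c$ becomes
\begin{equation}\label{eq:eigen}
(\eps+\rho\V)c=\tau\nu y .
\end{equation}
The operator $Hu:=\V(\rho u)$ is self-adjoint, nonnegative and injective on $L^2(\Omega,\rho\dd x)$. For $\Re\eps>0$, it follows that $\eps+\rho\V$ is invertible on $\B_m$. We define the screening operator
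\[
P_\eps:=(\eps+H)^{-1}H .
\]
In the rest of this section, constants are independent of $\eps$, $\tau$, $m$ and $r$.

\begin{lemma}\label{lm:P}
For $\eps>0$, the following assertions hold.
\begin{enumerate}
\item $P_\eps$ preserves nonnegativity. It also preserves the class of functions that are odd in $x_1$ and nonnegative for $x_1>0$.
\item $P_\eps1\le1$ and $P_\eps|x|^{-1}\le|x|^{-1}$.
\item $P_\eps$ is a contraction on every $L^p(\rho\dd x)$, and $P_\eps\to I$ strongly on $L^{3/2}$ as $\eps\to0$.
\end{enumerate}
For complex $\eps$ with $\Re\eps>0$, and $\eps':=|\eps|^2/\Re\eps$,
\begin{equation}\label{eq:domination}
|P_\eps h|\le\frac{|\eps|}{\Re\eps}\,P_{\eps'}|h| .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in L^{4/3}$ be real with compact support, and let $u:=(\eps+H)^{-1}\V g$. Extend $u$ to the plane by $\eps u=\V(g-\rho u)$. Then $u$ is the unique minimizer in $\dot H^{1/2}$ of
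\[
\eps[u,u]+\int\rho u^2-2\int gu .
\]
If $g\ge0$, replacing $u$ by $|u|$ does not increase this functional, so $u\ge0$.

If $g$ is odd in $x_1$, so is $u$. Then $[u,u]$ is a double integral over the half-plane $x_1>0$. In its integrand, $u(x)u(x')$ has the coefficient $-4C_*(|x-x'|^{-3}-|x-x'^*|^{-3})\le0$, where $x'^*$ is the mirror image of $x'$. If also $x_1g\ge0$, we may therefore replace $u$ by $\operatorname{sign}(x_1)|u|$. Taking $g=\rho h$ proves assertion 1.

For $g\ge0$ we obtain $P_\eps\V g=\V g-\eps u\le\V g$. On $\Omega$, the functions $|x|^{-1}$ and $1$ are limits of such potentials, with $g$ concentrating at the origin or moving to infinity. This proves assertion 2. Symmetry and interpolation give the contraction property. Strong convergence holds on $L^2$ by the spectral theorem, and then on $L^{3/2}$ by density.

Finally, put $Q(z):=H(1+zH)^{-1}=z^{-1}P_{1/z}$. For $\Re z>0$ and large real $z_0$, we have $Q(z)=\sum_{j\ge0}(z_0-z)^jQ(z_0)^{j+1}$. Hence $|Q(z)h|\le Q(z_0-|z_0-z|)|h|$. Letting $z_0\to\infty$ gives $|Q(z)h|\le Q(\Re z)|h|$, which is \eqref{eq:domination}.
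\end{proof}

In sector $m$, define
\[
u_{m,r}:=(\eps+H)^{-1}\chi_{m,r}=P_\eps(g_{m,r}/\rho).
\]
The relation $\eps u=\chi_{m,r}-\V(\rho u)$ shows that $u=u_{m,r}$ is bounded, and continuous on $\overline\Omega\setminus\{0\}$. Pairing \eqref{eq:eigen} with $u_{m,r}$ turns the eigenvalue problem into
\begin{equation}\label{eq:fixed}
y(r)=\tau\,(\nu,u_{m,r}\,y).
\end{equation}
Conversely, a nonzero bounded solution $y$ gives the eigenfunction $c=\tau(\eps+\rho\V)^{-1}(\nu y)$. For real $\eps>0$, lemmas~\ref{lm:g} and~\ref{lm:P} and the identity $\eps u=(I-P_\eps)\chi_{m,r}$ give
\begin{equation}\label{eq:ubounds}
\norm u_{3/2}\lesssim1,\qquad\norm u_\infty\lesssim1/\eps .
\end{equation}

We now compute the edge values of
\[
u^j_\eps:=P_\eps(\beta_j/\rho)\quad\text{in sector }j,\qquad j=0,1 .
\]
These functions solve $(\eps+H)u=\chi^j$ with the constant profiles $\chi^0=\pi^2/2$ and $\chi^1=\pi$. They have the same continuity as $u_{m,r}$ and also satisfy \eqref{eq:ubounds}. We use a dilation identity of Pohozaev type. Such identities are known to detect boundary singularities for the fractional Laplacian \cite{RS}.

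\begin{lemma}\label{lm:edge}
Let $\alpha_j(\eps):=R\rho_Ru^j_\eps(R)$. Then $0\le\alpha_j(\eps)\lesssim1/\eps$ for $\eps>0$, and
\[
\lim_{\eps\downarrow0}\eps\,\alpha_j(\eps)^2=2\Gamma,\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
The bounds follow from lemma~\ref{lm:P} and \eqref{eq:ubounds}. Let $Z:=x\cdot\nabla$. For real, bounded $g$ of compact support, the function $F(a):=\int g(x)(\V g)(ax)\dd x$ is differentiable, because $\V g\in H^1_{\rm loc}$. It satisfies $F(a)=F(1/a)/a$. Differentiating at $a=1$ gives
\begin{equation}\label{eq:dilation}
\int g\,Z\V g=-\frac12\int g\,\V g .
\end{equation}

Take $u=u^j_\eps(r)\cos j\varphi$, which is bounded and lies in $W^{1,3/2}(\Omega)$. The right side of $\eps u+\V(\rho u)=\chi^j\cos j\varphi$ is annihilated by $Z$. We apply $Z$, multiply by $\rho u$ and integrate over $\Omega$. By \eqref{eq:dilation} and an integration by parts,
\[
\eps\int ru^2\dd\nu-2\eps\int\rho u^2-\int\rho u\,\V(\rho u)=0 .
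\]
Using the equation once more, we obtain for the profiles
\begin{equation}\label{eq:Pohozaev}
\eps\,(\nu,su^2)=\eps\,(\rho,u^2)+(\rho u,\chi^j).
\end{equation}

By \eqref{eq:ubounds}, $\eps\norm u_{5/2}^2\lesssim\eps^{1/5}$. Since $\rho'\in L^5$, both $\eps(\rho,u^2)$ and the interior part of the left side tend to zero. The edge part of the left side is $\eps\alpha_j^2/\rho_R$. Finally $\rho u\to\beta_j$ in $L^{3/2}$, and $(\beta_j,\chi^j)=\pi^2R/4$ for both values of $j$.
\end{proof}

\subsection{Existence of a growing mode}

\begin{theorem}\label{thm:linear}
For every $J>0$ and $K\in\R$, the operator $L$ has a real eigenvalue $\lambda>0$ with an eigenfunction in $\B_1$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Let $K\ge-J$. In \eqref{eq:chi} with $m=1$, pair the angles $\varphi$ and $\pi-\varphi$. Since $a/\sqrt{a^2+h^2}$ increases with $a$, this shows $\chi_{1,r}(s)>0$ for $s>0$. The same pairing shows that $\V$ has a positive kernel in sector $1$. By \eqref{eq:Ledge}, $L$ is a positive compact operator on the lattice of real profiles in $\B_1$. Moreover $2L\sigma\ge JR\rho_R\chi_{1,R}(R)\,\sigma$, so its spectral radius is positive. The Krein--Rutman theorem gives the eigenvalue.

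\textbf{Step 2:} Let $K<-J$ and $\eps>0$. On the real space $C[0,R]$, define $T_\eps y(r):=(\nu,u_{1,r}y)$. This is the radial force generated by $(\eps+\rho\V)^{-1}(\nu y)\in\B_1$. So $T_\eps$ is compact, is norm-continuous in $\eps$, and tends to zero as $\eps\to\infty$. By lemma~\ref{lm:g},
\[
T_\eps y=A_\eps(y)\,1+S_\eps y,\qquad A_\eps(y):=(\nu,u^1_\eps y),\qquad S_\eps y(r):=\big(\nu,y\,P_\eps(\gamma_r/\rho)\big).
\]
As $|\gamma_r|\le1/s$, lemma~\ref{lm:P} gives $|P_\eps(\gamma_r/\rho)|\lesssim1/s$. By continuity this holds at $s=R$ as well. Together with \eqref{eq:ubounds} and $\rho'\in L^3$, we get
\begin{equation}\label{eq:AS}
\norm{S_\eps}\le C_1,\qquad|A_\eps(y)-\alpha_1(\eps)y(R)|\le C_1\norm y_\infty
\end{equation}
for all $\eps>0$.

For $\tau\le1/(4C_1)$, the function $y_0:=(I-\tau S_\eps)^{-1}1$ satisfies $\norm{y_0-1}_\infty\le4C_1\tau/3\le1/3$. Factoring out $I-\tau S_\eps$ shows that $I-\tau T_\eps$ is invertible exactly when
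\begin{equation}\label{eq:scalar}
1-\tau A_\eps(y_0)=1-\tau\alpha_1(\eps)y_0(R)+O(\tau)
\end{equation}
is nonzero, and that its degree is then the sign of this number. For fixed $\tau\le1/(4C_1)$ and small $\eps$, lemma~\ref{lm:edge} shows that the degree is $-1$.

\textbf{Step 3:} We claim that for $0<\tau_0\le\tau_1$ and all sufficiently small $\eps$, the operator $I-\tau T_\eps$ is invertible for every $\tau\in[\tau_0,\tau_1]$. Otherwise there are $\eps_j\to0$, $\tau_j\to\tau>0$ and $y_j=\tau_jT_{\eps_j}y_j$ with $\norm{y_j}_\infty=1$. By \eqref{eq:AS}, the numbers $a_j:=\tau_jA_{\eps_j}(y_j)$ are bounded. Since $\alpha_1(\eps_j)\to\infty$, this forces $y_j(R)\to0$.

The edge contribution to $S_{\eps_j}y_j$ therefore tends to zero uniformly. The set $\{\gamma_r/\rho:0\le r\le R\}$ is compact in $L^{3/2}$, so $P_{\eps_j}\to I$ uniformly on it. With $q:=-\rho'/\rho$, which is integrable on $(0,R)$, we obtain
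\[
y_j(r)=a_j-\frac\tau2\int_0^r\Big(1+\frac{s^2}{r^2}\Big)q(s)y_j(s)\dd s+o(1)
\]
uniformly in $r$. The integral operator is compact on $C[0,R]$. So a subsequence converges uniformly to a function $y$ with $\norm y_\infty=1$, $y(R)=0$ and
\[
y(r)=a-\frac\tau2\int_0^r\Big(1+\frac{s^2}{r^2}\Big)q(s)y(s)\dd s .
\]
Gronwall's inequality excludes $a=0$, and we may assume $a>0$. With $\psi(r):=\int_0^ry$, the equation implies $y'+y/r-\psi/r^2=-\tau qy$, that is,
\[
\big(r\rho^{-\tau}y\big)'=\rho^{-\tau}\psi/r .
\]
The right side is positive up to the first zero of $y$. Hence $y$ has no zero in $[0,R]$, which contradicts $y(R)=0$.

\textbf{Step 4:} Let $\tau$ be given by \eqref{eq:scaling}. By steps 2 and 3, $I-\tau T_\eps$ has degree $-1$ for small $\eps$. For large $\eps$ it has degree $1$. It thus has a kernel for some $\eps>0$, and \eqref{eq:fixed} gives the eigenvalue $\lambda=|J+K|\eps/2$.
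\end{proof}

\subsection{The growth rate}

Let $\Lambda(J,K)$ be the largest real part of a point of the spectrum of $L$ on $Y$. This takes into account all sectors, and complex as well as real eigenvalues.

\begin{theorem}\label{thm:rate}
For $J>0$ and $K/J\to-\infty$,
\[
\Lambda(J,K)=\big(\Gamma+o(1)\big)\frac{J^2}{|K|}.
\]
The eigenvalue of theorem~\ref{thm:linear} has the same asymptotics.
\end{theorem}

\begin{proof}
In the variables \eqref{eq:scaling} we have $\tau\to0$, and the assertion is that the largest value of $\Re\eps$ is $(2\Gamma+o(1))\tau^2$.

\textbf{Step 1:} At the eigenvalue of theorem~\ref{thm:linear}, the number \eqref{eq:scalar} vanishes. Since $y_0(R)=1+O(\tau)$, we get $\tau\alpha_1(\eps)\to1$. By lemma~\ref{lm:edge}, $\eps\to0$ and $\eps=(2\Gamma+o(1))\tau^2$.

\textbf{Step 2:} Now take any eigenvalue with $\Re\eps>0$, and an eigenfunction in some $\B_m$. Its force $y$ is bounded, and is nonzero by \eqref{eq:eigen}. So \eqref{eq:fixed} gives
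\begin{equation}\label{eq:necessary}
1\le\tau\sup_r\,(\nu,|u_{m,r}|).
\end{equation}

We first deduce a rough bound on $|\eps|$. For $h\ge0$ we have $|\eps+h|\ge(|\eps|+h)/\sqrt2$. By the spectral theorem, $\norm{u_{m,r}}_2$ is at most a constant times its value at the real parameter $|\eps|$. Thus \eqref{eq:ubounds} yields
\[
\norm{u_{m,r}}_2\lesssim\min\big(|\eps|^{-1/4},|\eps|^{-1}\big).
\]
On the annulus $R/2<|x|<R$, the gradient of $\chi_{m,r}\rme^{\rmi m\varphi}$ is bounded by
\[
\int_0^{2\pi}\frac{\mathrm d\phi}{|x-r\rme^{\rmi\phi}|}\lesssim1+\big|\log||x|-r|\big| .
\]
So $\zeta:=\eps u_{m,r}=\chi_{m,r}-\V(\rho u_{m,r})$ has $H^1$ norm $\lesssim1+|\eps|^{-1/4}$ on this annulus. The trace inequality $|\zeta(R)|^2\lesssim\norm\zeta_2\norm\zeta_{H^1}$ and $\rho'\in L^2$ give $(\nu,|\zeta|)\lesssim\min(|\eps|^{1/4},1)$. By \eqref{eq:necessary},
\begin{equation}\label{eq:rough}
|\eps|\lesssim\tau^{4/3}.
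\end{equation}

\textbf{Step 3:} Lemmas~\ref{lm:g} and~\ref{lm:P} give
\[
|u_{m,r}|\le\frac{|\eps|}{\Re\eps}\Big(u^0_{\eps'}+\frac Cs\Big),
\]
and by continuity this holds at the edge too. Hence $(\nu,|u_{m,r}|)\le(\alpha_0(\eps')+C)|\eps|/\Re\eps$. For any $\eta>0$, lemma~\ref{lm:edge} gives $\alpha_0(\eps')\le\sqrt{(2\Gamma+\eta)/\eps'}+C_\eta$ for all $\eps'>0$. Since $\eps'=|\eps|^2/\Re\eps$, inequality \eqref{eq:necessary} becomes
\[
1\le\tau\sqrt{\frac{2\Gamma+\eta}{\Re\eps}}+C'_\eta\frac{\tau|\eps|}{\Re\eps}.
\]
If $\Re\eps\ge2\Gamma\tau^2$, the last term is $O(\tau^{1/3})$ by \eqref{eq:rough}. As $\eta$ is arbitrary, every eigenvalue satisfies $\Re\eps\le(2\Gamma+o(1))\tau^2$.
\end{proof}

\begin{remarks}~
\begin{enumerate}
\item If the edge term $\rho_R\sigma$ is deleted from $\nu$, then \eqref{eq:ubounds} and \eqref{eq:necessary} exclude positive real eigenvalues in every sector once $\tau$ is small. A computation that represents $\nabla\rho$ only by its interior part therefore misses the eigenvalue of theorem~\ref{thm:linear}.
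\item Applying \eqref{eq:dilation} to $g=\rho$ gives $2\pi R^2\rho_R^2=\norm\rho_2^2\ge1/(\pi R^2)$, so $\Gamma\ge\pi/(8\sqrt2R)$. With the value $R\approx1.15$ measured in \cite{OHS}, this bound is about $0.24$.
\end{enumerate}
\end{remarks}

\section{Nonlinear instability}

Fix $J>0$ and $K\in\R$. Constants may now depend on both.

\begin{theorem}\label{thm:nonlinear}
Let $\lambda$ be the eigenvalue of theorem~\ref{thm:linear}. There are $c_0\in C_c^\infty(\Omega)$ and $\eta>0$ such that, for every sufficiently small $\delta>0$, the solution of \eqref{eq:PDE} with
\[
f(0,x,\theta)=\rho(x)+2\delta\Re\big(\rme^{-\rmi\theta}c_0(x)\big)
\]
satisfies, at some time $T\le\lambda^{-1}\log(1/\delta)$,
\[
\sup_{\norm\zeta_\infty\le1,\ \norm{\nabla\zeta}_\infty\le1}\Big|\int\zeta(x)\,c(T,x)\dd x\Big|\ge\eta .
\]
\end{theorem}

In particular, the solution moves a fixed distance in the bounded Lipschitz metric away from all densities with $c=0$. The instability is thus not a drift along the neutral higher harmonics.

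\subsection{Energy and entropy estimates}

Let $\Phi:=(|x|-\log|x|)*\rho-\text{const}$, normalized to vanish on $\Omega$. Outside $\Omega$ we have $\Delta\Phi=\V\rho\gtrsim1/r$. Since $\Phi$ is radial and $C^1$, it follows that $\Phi\gtrsim\min(d^2,d)$, where $d$ is the distance to $\Omega$. For a spatial density $n=\rho+\tilde n$, put
\[
E:=\nabla\log|x|*\tilde n,\qquad e:=\int\Phi n+\norm E_2^2 .
\]
The second term is the Coulomb modulated energy, as used in \cite{Serfaty}.

\begin{lemma}\label{lm:coercive}
There is $e_0\in(0,1]$ such that every radial, bounded, compactly supported probability density $n$ with $e\le e_0$ satisfies
\begin{align}
\E(n)-\E(\rho)&\gtrsim e,\label{eq:co1}\\
\int(n\log n-\rho\log\rho)&\ge-Ce^{1/3},\label{eq:co2}\\
\int n(2\pi n-\V n)&\ge\pi\norm{\tilde n}_2^2-Ce^{1/3}.\label{eq:co3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $e>0$. Let $p:=\int\Phi n$. The field $E$ is an odd, compactly supported gradient with $\nabla\cdot E=2\pi\tilde n$. Expanding $\E$ gives
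\[
\E(n)-\E(\rho)=p+\frac1{8\pi^2}\int E\cdot(2\pi-\V)E .
\]
By lemma~\ref{lm:async}, $\V$ has norm less than $2\pi$ on odd functions in $L^2(\Omega)$. By scaling, the same holds on a disk of some radius $R'>R$. For $r>R'$, the quantity $r|E|$ is the mass of $n$ beyond radius $r$. So the part of $E$ outside radius $R'$ is $O(p)$ in $L^1\cap L^\infty$, hence in $L^{4/3}$. The Cauchy--Schwarz inequality for $\V$ now gives $\int E\cdot\V E\le(2\pi-C^{-1})\norm E_2^2+Cp^2$. This proves \eqref{eq:co1} for small $e_0$.

Put $\xi:=e^{1/3}$. Let $\ell:=\log\rho$ on $\Omega$ and $\ell:=\log\rho_R$ outside, so that $\nabla\ell\in L^2$. We use $n\log n\ge n\log q+n-q$ with $q:=\exp(\ell-\Phi/\xi^2)$ and obtain
\[
\int(n\log n-\rho\log\rho)\ge-\frac1{2\pi}\int E\cdot\nabla\ell-\frac p{\xi^2}-\int_{\Omega^c}q .
\]
Each term on the right is $O(\xi)$, which proves \eqref{eq:co2}.

Finally,
\[
\int n(2\pi n-\V n)=2\pi\norm{\tilde n}_2^2-\int\tilde n\,\V\tilde n-2\int_{\Omega^c}n\,\V\rho .
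\]
By Plancherel's theorem, $\int\tilde n\,\V\tilde n\lesssim\norm{\tilde n}_2\norm E_2$. Splitting $\Omega^c$ at $d=\xi$ gives $\int_{\Omega^c}n\lesssim\xi^{1/2}\norm{\tilde n}_2+p/\xi^2$. Young's inequality yields \eqref{eq:co3}.
\end{proof}

For a bounded, compactly supported density $f$, we set
\[
h:=\int\mean{f\log(f/n)}\ge0,\qquad G:=\big(h+\norm{\tilde n}_2^2\big)^{1/2},\qquad X:=\norm c_Y,\qquad B:=X^{2/3}G^{1/3}.
\]

\begin{lemma}\label{lm:interp}
We have $\int|c|^2/n\le2h$ and
\[
\norm b_\infty\lesssim B,\qquad\Big|\int\bar cV\Big|\lesssim BG,\qquad\norm{\mathcal N}_Y\lesssim BG+G^{1/2}\Big(\int n|v_0|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Both $|c|$ and $|c_2|$ are at most $g:=\mean{|f-n|}\le2n$. Pinsker's inequality gives $\int g^2/n\le2h$, so $\norm g_1\lesssim G$. Where $n\le2\norm\rho_\infty$ we have $g^2\lesssim g^2/n$, and elsewhere $g\le4|\tilde n|$. So $\norm g_2\lesssim G$. The function $\tilde n$ has mean zero and its negative part is supported in $\overline\Omega$, whence $\norm{\tilde n}_1\lesssim\norm{\tilde n}_2$. Thus $c$, $c_2$ and $\tilde n$ are $O(G)$ in $L^1\cap L^2$, and $X\lesssim G$.

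Split the kernels $\nabla|x|$ and $|x|^{-1}$ by a smooth cutoff at scale $s\le1$. The near parts have norm $O(s)$ in $L^2$ and $L^1$ respectively. The far part of $\nabla|x|$ is bounded, and its gradient is $O(s^{-1/2})$ in $L^4$. The far part of $|x|^{-1}$ is $O(s^{-1/2})$ in $L^2+L^\infty$, and its gradient is $O(s^{-1/2})$ in $L^{4/3}$. We convolve the near parts with $c\in L^2$ and the far parts with $c=\nabla\cdot F+\mu$. This gives
\[
\norm b_\infty+\norm V_{L^2+L^\infty}\lesssim sG+s^{-1/2}X ,
\]
which is $O(B)$ for $s$ comparable to $(X/G)^{2/3}$.

The first two estimates follow, as does the bound $BG$ for all terms of \eqref{eq:N} except $cv_0$. For this term, $|c|\le n$ and H\"older's inequality give $\norm{cv_0}_{4/3}\le\norm c_2^{1/2}(\int n|v_0|^2)^{1/2}$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:nonlinear}}

We follow the bootstrap scheme of Guo and Strauss \cite{GS,BGS}. Energy and entropy take the place of the usual estimates in a stronger norm.

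\begin{proof}
\textbf{Step 1:} Let $Y_1$ be sector $1$ of $Y$, and let $a\ge\lambda$ be the largest real part of the spectrum of $L$ on $Y_1$. Since $L$ is compact, the spectral projection $\Pi$ for the eigenvalues with real part $a$ has finite rank. On $Y_1$ we have, for some $a'<a$,
\[
\norm{\rme^{tL}}\lesssim\rme^{11at/10},\qquad\norm{\rme^{tL}(I-\Pi)}\lesssim\rme^{a't}.
\]
By \eqref{eq:c}, an eigenfunction in the range of $\Pi$ has the form $\nabla\cdot F+\mu$ with $F$ and $\mu$ vanishing outside $\Omega$. Approximating $F$ and $\mu$ and averaging over rotations, we find $c_0\in C_c^\infty(\Omega)\cap Y_1$ with $\Pi c_0\ne0$. By the Jordan form, there is an integer $j\ge0$ such that $\delta\norm{\rme^{tL}\Pi c_0}_Y$ is comparable to
\[
z(t):=\delta(1+t)^j\rme^{at},\qquad t\ge0 .
\]
Fix $C_0$ with $\delta\norm{\rme^{tL}c_0}_Y\le C_0z(t)$. We have $z(s)\le\rme^{-a(t-s)}z(t)$ for $s\le t$, and hence $\int_0^tz^p\lesssim z(t)^p$ for each $p>0$.

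For small $\delta$, the initial value is a probability density with $n=\rho$ and $h\lesssim\delta^2$. It is invariant under simultaneous rotation of $x$ and $\theta$ by the same angle. By uniqueness the solution keeps this symmetry, so $n$ is radial and $c,\mathcal N\in Y_1$.

Let $z_*\le1$ be a small constant, to be chosen independently of $\delta$, and define $T$ by $z(T)=z_*$. Then $T\le\lambda^{-1}\log(1/\delta)$. Let $[0,T']\subset[0,T]$ be the largest interval on which
\begin{equation}\label{eq:bootstrap}
X\le2C_0z,\qquad e\le e_0 .
\end{equation}
The constants below are independent of $\delta$, $z_*$ and $T'$.

\textbf{Step 2:} Consider the finite number
\[
M:=\sup_{t\le T'}z(t)^{-4/5}\Big(h(t)+\int_0^tG^2\Big).
\]
By H\"older's inequality and \eqref{eq:bootstrap},
\begin{equation}\label{eq:Bint}
\int_0^tB^2\le\Big(\int_0^tX^2\Big)^{2/3}\Big(\int_0^tG^2\Big)^{1/3}\lesssim M^{1/3}z^{8/5},\qquad\int_0^tBG\lesssim M^{2/3}z^{6/5}.
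\end{equation}
By lemma~\ref{lm:interp}, the right side of \eqref{eq:energy} is at most $-\frac12\int n|v_0|^2+CB^2h$. With \eqref{eq:co1} this gives
\begin{equation}\label{eq:eint}
e(t)+\int_0^t\!\!\int n|v_0|^2\lesssim M^{4/3}z^{12/5}.
\end{equation}
Next we integrate \eqref{eq:entropy}, noting that $\int\mean{f\log f}=h+\int n\log n$. By \eqref{eq:co2} and \eqref{eq:co3},
\[
h(t)+\int_0^t\norm{\tilde n}_2^2\lesssim\delta^2+e(t)^{1/3}+\int_0^t\big(e^{1/3}+BG\big)\lesssim\big(1+M^{4/9}+M^{2/3}\big)z^{4/5}.
\]
Integrating in time gives the same bound for $\int_0^th$. Hence $M\lesssim1+M^{4/9}+M^{2/3}$, and so $M\lesssim1$.

\textbf{Step 3:} Lemma~\ref{lm:interp}, \eqref{eq:Bint} and \eqref{eq:eint} now show that the integral of $\norm{\mathcal N}_Y$ over $[\max(t-1,0),t]$ is $O(z(t)^{6/5})$. We sum Duhamel's formula for \eqref{eq:c} over such intervals. Since $6/5>11/10$, we obtain
\begin{equation}\label{eq:Duhamel}
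\norm{c(t)-\delta\rme^{tL}c_0}_Y\lesssim z(t)^{6/5}.
\end{equation}
For small $z_*$, \eqref{eq:eint} and \eqref{eq:Duhamel} make both inequalities in \eqref{eq:bootstrap} strict. As $X$ and $e$ are continuous in time, $T'=T$.

\textbf{Step 4:} Choose finitely many $\zeta_i\in C_c^\infty(\R^2)$, with $|\zeta_i|\le1$ and $|\nabla\zeta_i|\le1$, that separate the points of the finite-dimensional range of $\Pi$. They are bounded functionals on $Y$. By \eqref{eq:Duhamel},
\[
\max_i\Big|\int\zeta_i\,c(T)\Big|\ge C^{-1}z_*-Cz_*^{6/5}-Cz_*\rme^{-(a-a')T}.
\]
Fix $z_*$ so small that the second term is at most half of the first. Since $T\to\infty$ as $\delta\to0$, the theorem follows with $\eta:=z_*/(4C)$.
\end{proof}

\section{Application: swarmalators with phase noise}

Independent white noise in the phase equations, also considered in \cite{OHS}, adds a term $D\partial_\theta^2f$ with $D>0$ to the right side of \eqref{eq:PDE}. The density $\rho$ remains stationary. In the linearized equation, the zeroth harmonic does not depend on $J$, $K$ or $D$, the harmonics of order $k\ge2$ decay at rate $k^2D$, and the first harmonic obeys $\partial_tc=(L-D)c$. The melting point, defined as the onset of linear instability in the first harmonic, is therefore
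\[
K_{\rm melt}(J,D):=\inf\{K\in\R:\Lambda(J,K)>D\}.
\]

\begin{theorem}\label{thm:noise}
Let $J>0$. Then $K_{\rm melt}(J,0)=-\infty$, while $K_{\rm melt}(J,D)>-\infty$ for every $D>0$. As $D\downarrow0$,
\[
K_{\rm melt}(J,D)=-\big(1+o(1)\big)\frac{\pi^2R\rho_R}8\,\frac{J^2}D .
\]
\end{theorem}

\begin{proof}
The first assertion is theorem~\ref{thm:linear}. The second holds because $\Lambda\to0$ as $K\to-\infty$, by theorem~\ref{thm:rate}. Fix $\eta\in(0,1)$. For small $D$, the same theorem gives $\Lambda<D$ for all $K\le-(1+\eta)\Gamma J^2/D$, and $\Lambda>D$ at $K=-(1-\eta)\Gamma J^2/D$.
\end{proof}

\section{Conclusion and outlook}

In the continuum limit of the planar swarmalator model, static async is unstable throughout the half-plane $J>0$. This decides the alternative left open in \cite{OHS} and shows that the noiseless continuum model has no melting point. The growth rate decays only like $J^2/|K|$. The ring and torus models behave differently because their asynchronous states have no edge.

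Our results concern the continuum equation, and we make no claim about equilibria of \eqref{eq:particles} at fixed $N$. Heuristically, the growing mode has a boundary layer of width proportional to $(J/K)^2$. A finite swarm cannot resolve this layer once it is thinner than the spacing between particles, which suggests that the threshold seen in simulations depends on $N$. It remains to determine this dependence, to describe the state in which the instability saturates, and to treat the quadrant $J<0$, $K<0$, where the edge feedback has the opposite sign.

\begin{thebibliography}{99}

\bibitem{OHS} O'Keeffe K P, Hong H and Strogatz S H 2017 Oscillators that sync and swarm \emph{Nat. Commun.} \textbf{8} 1504 (equation numbers refer to arXiv:1701.05670)

\bibitem{OB} O'Keeffe K and Bettstetter C 2019 A review of swarmalators and their potential in bio-inspired computing, arXiv:1903.11561

\bibitem{Review} Sar G K \emph{et al} 2025 Interplay of sync and swarm: theory and application of swarmalators, arXiv:2510.09819

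\bibitem{SM} Strogatz S H and Mirollo R E 1991 Stability of incoherence in a population of coupled oscillators \emph{J. Stat. Phys.} \textbf{63} 613--635

\bibitem{OCP} O'Keeffe K, Ceron S and Petersen K 2022 Collective behavior of swarmalators on a ring \emph{Phys. Rev. E} \textbf{105} 014211

\bibitem{O1D} O'Keeffe K 2025 Stability of the 1D swarmalator model in the continuum limit \emph{Chaos} \textbf{35} 073139

\bibitem{Torus} O'Keeffe K \emph{et al} 2023 A solvable two-dimensional swarmalator model, arXiv:2312.10178

\bibitem{Ha1} Ha S-Y, Jung J, Kim J, Park J and Zhang X 2019 Emergent behaviors of the swarmalator model for position-phase aggregation \emph{Math. Models Methods Appl. Sci.} \textbf{29} 2225--2269

\bibitem{Ha2} Ha S-Y, Jung J, Kim J, Park J and Zhang X 2021 A mean-field limit of the particle swarmalator model \emph{Kinet. Relat. Models} \textbf{14} 429--468

\bibitem{Landkof} Landkof N S 1972 \emph{Foundations of Modern Potential Theory} (Berlin: Springer)

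\bibitem{Stein} Stein E M 1970 \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton: Princeton University Press)

\bibitem{BGR} Blumenthal R M, Getoor R K and Ray D B 1961 On the distribution of first hits for the symmetric stable processes \emph{Trans. Am. Math. Soc.} \textbf{99} 540--554

\bibitem{Deimling} Deimling K 1985 \emph{Nonlinear Functional Analysis} (Berlin: Springer)

\bibitem{MP} Marchioro C and Pulvirenti M 1994 \emph{Mathematical Theory of Incompressible Nonviscous Fluids} (New York: Springer)

\bibitem{DL} DiPerna R J and Lions P-L 1989 Ordinary differential equations, transport theory and Sobolev spaces \emph{Invent. Math.} \textbf{98} 511--547

\bibitem{BG} Brezis H and Gallouet T 1980 Nonlinear Schr\"odinger evolution equations \emph{Nonlinear Anal.} \textbf{4} 677--681

\bibitem{RS} Ros-Oton X and Serra J 2014 The Pohozaev identity for the fractional Laplacian \emph{Arch. Ration. Mech. Anal.} \textbf{213} 587--628

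\bibitem{Serfaty} Serfaty S 2020 Mean field limit for Coulomb-type flows \emph{Duke Math. J.} \textbf{169} 2887--2935

\bibitem{GS} Guo Y and Strauss W A 1995 Instability of periodic BGK equilibria \emph{Commun. Pure Appl. Math.} \textbf{48} 861--894

\bibitem{BGS} Bardos C, Guo Y and Strauss W 2002 Stable and unstable ideal plane flows \emph{Chin. Ann. Math. B} \textbf{23} 149--164

\end{thebibliography}
\end{document}
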